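\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\la}{\lambda}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[$Q$-operator for Jack polynomials]
{$Q$-operator for Jack polynomials from two minors of one matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov, Mangazeev and Sklyanin
that their integral operator $Q_z$ is diagonal in the basis of Jack
polynomials $P_\la^{(1/g)}(x_1,\dots,x_n)$, for all $n$, $\la$ and $g>0$.
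After a Mellin transform in $z$, the two sides of Baxter's equation become
two maximal minors of an $n\times(n+1)$ matrix of one-dimensional integrals,
and the equation follows from one linear relation among the columns.
Solving it yields the eigenfunction property and the eigenvalue together.
No scalar product, kernel identity or induction on $n$ is needed. The
hypergeometric form of the eigenvalue and the factorisation of Jack
polynomials are then deduced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\noindent
Baxter's solution of the eight-vertex model \cite{Bax} rests on an auxiliary
family of matrices, now called a $Q$-operator. Since the work of Pasquier and
Gaudin on the Toda chain \cite{PG}, such families have also been sought among
integral operators. Given commuting Hamiltonians $H_1,\dots,H_n$, one asks two
things of a family $Q_z$. It should be diagonal in their joint eigenbasis, and
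its eigenvalues should obey a linear differential or difference equation in
$z$, {\it Baxter's equation}. A product of $n$ such operators, followed by a
linear functional, then separates the variables \cite{KS}.

For the Calogero-Sutherland model this programme was carried out by Kuznetsov,
Mangazeev and Sklyanin. Their main result \cite[Theorem 4.1]{KMS} is the
integral equation
\begin{equation}
Q_zP_\la=q_\la(z)P_\la
\label{main0}
\end{equation}
for Jack polynomials, where $Q_z$ is the operator \eqref{defQ} below and
$q_\la$ is a polynomial. They prove it by realising $Q_z$ a second time, on a
torus, by means of a trigonometric beta integral. This determines the adjoint
of $Q_z$, and \eqref{main0} follows from a triangularity property of $Q_z$ and
the orthogonality of the $P_\la$. A separate, longer calculation with multiple
sums and Euler integrals identifies $q_\la$ with a hypergeometric polynomial
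and so gives Baxter's equation.

Several other methods lead to formulae of this type. The case $z=0$ is the
integral formula of Okounkov and Olshanski \cite{OO}, who derived it from
shifted Jack polynomials. Okounkov \cite{Ok} proved its Macdonald analogue
using a gauge transformation, a kernel identity, summation by parts,
continuation in the parameter and a computation of the leading term.
Cuenca \cite{Cu} obtained an integral product formula for restricted Jack
polynomials as a limit of Macdonald's Pieri rule. For the hyperbolic model,
with a different kernel, Halln\"as \cite{Ha} combined kernel identities with
the Heckman-Opdam uniqueness theorem and asymptotics, and then read off a
first order Baxter equation from the eigenvalue.

Two recent papers are closest to ours in the operator they treat. Kawamoto and
Shibukawa \cite{KSh} diagonalise a variant of the Mellin transform of $Q_z$,
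and their eigenvalue is our product \eqref{defR}. Their argument is short, but
it starts from the formula of \cite{OO} in $n+1$ variables, which is itself a
case of \eqref{main0}. Cherepanov and Khoroshkin \cite{CK} diagonalise the
Mellin transform on Heckman-Opdam functions, for $0<\Re g<1$, by induction on
$n$ from an integral transformation of Rains.

In the present paper Baxter's equation is proved first, as an operator
identity, and \eqref{main0} is deduced from it. The Vandermonde factor in the
kernel of $Q_z$ cancels the denominator of Sekiguchi's determinant, and the
Mellin transform turns the domain of integration into a box. Only
one-dimensional integrals remain, and a single total derivative gives the
equation, directly for every $g>0$. As it has first order, its solution is
fixed by the initial condition $Q_1=\mathrm{id}$.

The individual tools are old. Baxter's equation in operator form goes back to
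\cite{Bax,PG}. Integrating a total derivative to get a recurrence is the method
of Aomoto's proof of Selberg's formula \cite{Ao}, and determinants of
one-dimensional integrals over adjacent intervals were studied by Dixon
\cite{Di} and Varchenko \cite{Va}. What we have not found in the literature is
the proof of Proposition \ref{TQ} by two minors, and its use to diagonalise
$Q_z$.

The text is arranged as follows. Section \ref{jack} lists the facts on Jack
polynomials that we assume, and Section \ref{dirichlet} recalls a classical
change of variables. Section \ref{q} contains the proof of \eqref{main0}. The
rest consists of consequences: the hypergeometric formula for $q_\la$ in
Section \ref{eigen}, and the separating operator with its factorised chain in
Section \ref{fact}.

\section{Jack polynomials}\label{jack}
\noindent
Here we set up notation and state the defining properties of Jack polynomials.
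Throughout, $n\ge1$, $g>0$, and $\la=(\la_1\ge\dots\ge\la_n\ge0)$ is a
partition. We write $\Lambda_k=\C[x_1,\dots,x_k]^{S_k}$, denote the elementary
symmetric polynomials by $e_r$, and put
\[
(a)_k=a(a+1)\cdots(a+k-1),\qquad
\check x=x_1\cdots x_n,\qquad
\Delta(\bx)=\prod_{i<j}(x_j-x_i).
\]

The Hamiltonians are the coefficients of Sekiguchi's operator \cite{Se}
\begin{equation}
D(u)=u^n+\sum_{i=1}^nu^{n-i}H_i
=\frac1{\Delta(\bx)}
\det\Bigl[x_i^m\Bigl(x_i\frac{\partial}{\partial x_i}+mg+u\Bigr)\Bigr],
\label{defD}
\end{equation}
with rows $i=1,\dots,n$ and columns $m=0,\dots,n-1$. It preserves $\Lambda_n$
and does not raise degrees. On a monomial
$\bx^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$ the definition reads
\begin{equation}
\Delta(\bx)\,D(u)\bx^\nu=\det\bigl[(\nu_i+mg+u)\,x_i^{\nu_i+m}\bigr].
\label{Dmon}
\end{equation}

The Jack polynomial $P_\la=P_\la^{(1/g)}\in\Lambda_n$ is the homogeneous
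polynomial whose lexicographically leading term is $\bx^\la$ and which
satisfies
\begin{equation}
D(u)P_\la=d_\la(u)P_\la,\qquad
d_\la(u)=\prod_{i=1}^n\bigl(u+\la_i+(n-i)g\bigr).
\label{eig}
\end{equation}
The $P_\la$ form a basis of $\Lambda_n$, and their coefficients are rational
functions of $g$ without poles for $g>0$; see \cite[Ch.~VI, \S\S3, 10]{Ma}.
Our proofs use nothing else about them.

\section{Dirichlet-Liouville integral}\label{dirichlet}
\noindent
This section recalls, with proof, the change of variables of Dixon \cite{Di}
and Anderson \cite{An}, in the form used in \cite[Section 3]{KMS}.

On the simplex $\tau_j>0$, $\tau_1+\dots+\tau_n=1$, consider the measure
\[
d\mu(\bt)=\frac{\Gamma(ng)}{\Gamma(g)^n}\,
(\tau_1\cdots\tau_n)^{g-1}\,d\tau_1\cdots d\tau_{n-1}
\]
(a unit point mass if $n=1$). The Dirichlet-Liouville integral
\cite[\S1.8]{AAR} says that
\begin{equation}
\int\tau_1^{k_1}\cdots\tau_n^{k_n}\,d\mu(\bt)
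=\frac{(g)_{k_1}\cdots(g)_{k_n}}{(ng)_{k_1+\dots+k_n}}
\label{moments}
\end{equation}
for integers $k_j\ge0$. In particular, $\mu$ has total mass $1$.

Fix $0<y_1<\dots<y_n$ and put $y_{n+1}=\infty$. Define
\[
\Omega=\prod_{i=1}^n(y_i,y_{i+1}),\qquad
w(t)=\prod_{j=1}^n(t-y_j),\qquad
\xi_j=\frac{\prod_{k=1}^n(x_k-y_j)}{\prod_{k\ne j}(y_k-y_j)}.
\]

\begin{lemma}\label{change}
The relations $\xi_j=(\zeta-1)y_j\tau_j$ define coordinates $(\zeta,\bt)$ on
the box $\Omega$, with $\zeta$ ranging over $(1,\infty)$ and $\bt$ over the
simplex. In these coordinates $\check x=\zeta\check y$,
\begin{equation}
\prod_{k=1}^n(t-x_k)=\sum_{j=1}^n\tau_j\,(t-\zeta y_j)\prod_{k\ne j}(t-y_k),
\label{pencil}
\end{equation}
and
\begin{equation}
\frac{\Gamma(ng)}{\Gamma(g)^n}\,
\frac{\Delta(\bx)}{\Delta(\by)\,\check y^{\,g-1}}
\prod_{j=1}^n\xi_j^{g-1}\,d\bx
=\check y\,(\zeta-1)^{ng-1}\,d\zeta\,d\mu(\bt).
\label{measure}
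\end{equation}
\end{lemma}

\begin{proof}
By partial fractions,
\begin{equation}
\frac{\prod_k(t-x_k)}{w(t)}=1-\sum_{j=1}^n\frac{\xi_j}{t-y_j}.
\label{pf}
\end{equation}
For $\bx\in\Omega$ the numerator and the denominator of $\xi_j$ each have $j-1$
negative factors, so $\xi_j>0$. Conversely, if all $\xi_j$ are positive, the
right hand side of \eqref{pf} increases on each $(y_i,y_{i+1})$ from $-\infty$
to $+\infty$ (to $1$ if $i=n$), and so has exactly one zero there. Thus
$\bx\mapsto\bxi$ is a bijection of $\Omega$ onto $(0,\infty)^n$.

Multiplying \eqref{pf} by $w(t)$ and comparing coefficients gives
\[
e_r(\bx)=e_r(\by)+\sum_{j=1}^n\xi_j\,\frac{\partial e_r(\by)}{\partial y_j}.
\]
The Jacobian of $(e_1,\dots,e_n)$ is $\pm\Delta$, so
$\Delta(\bx)\,d\bx=\Delta(\by)\,d\bxi$. The substitution
$\xi_j=(\zeta-1)y_j\tau_j$ parametrises $(0,\infty)^n$ bijectively, with
$d\bxi=\check y\,(\zeta-1)^{n-1}d\zeta\,d\tau_1\cdots d\tau_{n-1}$. This proves
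\eqref{measure}. The same substitution turns \eqref{pf} into \eqref{pencil},
which at $t=0$ gives $\check x=\zeta\check y$.
\end{proof}

\section{$Q$-operator $Q_z$}\label{q}
\noindent
We now define the operator and prove the main theorem. For $p\in\Lambda_n$,
$z>1$ and $\by$ as above, the operator of \cite{KMS} is
\begin{equation}
[Q_zp](\by)=\frac{\Gamma(ng)}{\Gamma(g)^n}\,
\frac{(z-1)^{1-ng}}{\Delta(\by)\,\check y^{\,g-1}}
\int_\Omega d\bx\;\delta(\check x-z\check y)\,\Delta(\bx)
\Bigl[\prod_{j=1}^n\xi_j^{g-1}\Bigr]p(\bx).
\label{defQ}
\end{equation}
Since $\delta(\check x-z\check y)=\delta(\zeta-z)/\check y$, Lemma
\ref{change} shows that
\begin{equation}
[Q_zp](\by)=\int p(\bx)\,d\mu(\bt),
\qquad\text{$\bx$ given by \eqref{pencil} with $\zeta=z$.}
\label{average}
\end{equation}
By \eqref{pencil}, each $e_r(\bx)$ is a polynomial in $\by$, $z$, $\bt$,
invariant under simultaneous permutations of $\by$ and $\bt$. The same is then
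true of $p(\bx)$. Hence, as observed in \cite{KMS}, $[Q_zp](\by)$ is a
polynomial in $z$ and a symmetric polynomial in $\by$. By \eqref{moments} its
coefficients are rational in $g$, without poles for $g>0$. Formula
\eqref{average} represents this polynomial for all complex $z$ and $\by$. At
$z=1$ the right hand side of \eqref{pencil} is $w(t)$, so
\begin{equation}
Q_1=\mathrm{id}.
\label{Q1}
\end{equation}

\begin{theo}[Kuznetsov-Mangazeev-Sklyanin]\label{main}
For every partition $\la$ there is a polynomial $q_\la(z)\in\C(g)[z]$, without
poles for $g>0$, such that
\begin{equation}
Q_zP_\la^{(1/g)}=q_\la(z)\,P_\la^{(1/g)}
\qquad\text{for all $g>0$ and $z\in\C$.}
\label{maineq}
\end{equation}
Consequently $[Q_{z_1},Q_{z_2}]=0$ and $[Q_z,H_i]=0$.
\end{theo}

The plan is to show that the Mellin transform of $[Q_zP_\la](\by)$ obeys a
first order recurrence whose coefficients do not involve $\by$. All dependence
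on $\by$ then sits in one constant factor, which \eqref{Q1} identifies.

Keep $\by$ fixed. For real $u<1-ng-\deg p$ put
\begin{equation}
M_up=\int_1^\infty z^{u-1}(z-1)^{ng-1}\,[Q_zp](\by)\,dz.
\label{defM}
\end{equation}
Integrate $\zeta^{u-1}p(\bx)/\check y$ against both sides of \eqref{measure}.
Since $\zeta=\check x/\check y$ and
$\prod_j\xi_j=\Delta(\by)^{-2}\prod_i|w(x_i)|$, we get
\begin{equation}
M_up=C\,\check y^{-u}J_u(p),\qquad
J_u(p)=\int_\Omega\Delta(\bx)\,p(\bx)
\prod_{i=1}^nx_i^{u-1}|w(x_i)|^{g-1}\,d\bx,
\label{defJ}
\end{equation}
where $C=\Gamma(ng)\Gamma(g)^{-n}\check y^{\,1-g}\Delta(\by)^{1-2g}$ depends
on neither $u$ nor $p$.

\begin{prop}[Baxter's equation in operator form]\label{TQ}
For $p\in\Lambda_n$ and $u<-ng-\deg p$,
\begin{equation}
M_{u+1}\,D(u+g)\,p=M_u\,D(u)\,p.
\label{TQeq}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{defJ} we have to show that
\begin{equation}
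J_{u+1}\bigl(D(u+g)p\bigr)=\check y\,J_u\bigl(D(u)p\bigr).
\label{JJ}
\end{equation}
Both sides are linear in $p$ and, by \eqref{Dmon}, make sense for
non-symmetric polynomials too. We may therefore take $p=\bx^\nu$. Form the
$n\times(n+1)$ matrix with columns $A_0,\dots,A_n$ and entries
\[
A_{im}=(\nu_i+mg+u)\int_{y_i}^{y_{i+1}}t^{\nu_i+m+u-1}\,|w(t)|^{g-1}\,dt.
\]
The integrals converge absolutely, because $g>0$ and $\nu_n+u+ng<0$. Row $i$
of the determinant \eqref{Dmon} involves $x_i$ alone and $\Omega$ is a box, so
we can integrate row by row:
\[
J_u\bigl(D(u)p\bigr)=\det[A_0,\dots,A_{n-1}],\qquad
J_{u+1}\bigl(D(u+g)p\bigr)=\det[A_1,\dots,A_n].
\]

Write $w(t)=\sum_{m=0}^nw_mt^m$. On the interval $(y_i,y_{i+1})$ we have
\[
\frac{d}{dt}\Bigl(t^{\nu_i+u}\,w\,|w|^{g-1}\Bigr)
=\sum_{m=0}^nw_m\,(\nu_i+mg+u)\,t^{\nu_i+m+u-1}\,|w|^{g-1}.
\]
The function being differentiated has modulus $t^{\nu_i+u}|w|^g$, which tends
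to zero at both ends of the interval. Integration therefore gives
\[
w_0A_0+w_1A_1+\dots+w_nA_n=0.
\]
Here $w_n=1$ and $w_0=(-1)^n\check y$. Eliminating the column $A_n$, we find
\[
\det[A_1,\dots,A_n]=-w_0\det[A_1,\dots,A_{n-1},A_0]
=\check y\,\det[A_0,\dots,A_{n-1}],
\]
which is \eqref{JJ}.
\end{proof}

To solve the recurrence we normalise the transform. Euler's integral is
$\int_1^\infty z^{u-1}(z-1)^{c-1}dz=B(c,1-u-c)$ for $c>0$, $u<1-c$. Put
$b(u)=B(ng,1-u-ng)$ and, for a polynomial $r(z)$ and sufficiently negative $u$,
\[
[Lr](u)=\frac1{b(u)}\int_1^\infty z^{u-1}(z-1)^{ng-1}\,r(z)\,dz.
\]
Then
\begin{equation}
\frac{b(u+1)}{b(u)}=\frac{u}{u+ng},\qquad
L:(1-z)^k\mapsto\frac{(ng)_k}{(u+ng)_k}.
\label{L}
\end{equation}
So $Lr$ is a rational function of $u$, with $[Lr](\infty)=r(1)$. The images in
\eqref{L} vanish to different orders at infinity, so $L$ is injective.

\begin{proof}[Proof of Theorem \ref{main}]
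Let $r_\by(z)=[Q_zP_\la](\by)$ and $R=Lr_\by$, so that $M_uP_\la=b(u)R(u)$.
Put $p=P_\la$ in \eqref{TQeq}. By \eqref{eig} and \eqref{L} we obtain the
identity of rational functions
\begin{equation}
u\,d_\la(u+g)\,R(u+1)=(u+ng)\,d_\la(u)\,R(u).
\label{rec}
\end{equation}
Since $(a+1)_k/(a)_k=(a+k)/a$, one solution of \eqref{rec} is
\begin{equation}
R_\la(u)=\prod_{i=1}^n\frac{(u+(n-i)g)_{\la_i}}{(u+(n-i+1)g)_{\la_i}},
\qquad R_\la(\infty)=1.
\label{defR}
\end{equation}
The quotient $R/R_\la$ is rational and periodic, hence constant. Its value at
infinity is $r_\by(1)$, which equals $P_\la(\by)$ by \eqref{Q1}. Thus
\[
Lr_\by=P_\la(\by)\,R_\la\qquad\text{whenever $0<y_1<\dots<y_n$.}
\]
Choose one such point $\by^0$ with $P_\la(\by^0)\ne0$, and set
$q_\la=r_{\by^0}/P_\la(\by^0)$. Then
\begin{equation}
Lq_\la=R_\la,
\label{Lq}
\end{equation}
and the injectivity of $L$ gives $r_\by=P_\la(\by)\,q_\la$ for every such
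$\by$. These points form an open set, so \eqref{maineq} holds as an identity
of polynomials.

Finally, $q_\la(z)$ is the coefficient of $\by^\la$ in $[Q_zP_\la](\by)$, so
it is rational in $g$ and has no poles for $g>0$. The commutation relations
hold because $Q_z$ and $H_i$ are diagonal in the same basis.
\end{proof}

\section{Eigenvalues of $Q_z$}\label{eigen}
\noindent
The eigenvalue has already been determined by \eqref{Lq}. In this section we
put it into the hypergeometric form of \cite[Theorem 5.3]{KMS}, by reading
\eqref{rec} at non-positive integers. Set
\[
a_i=\la_n-\la_i+1-(n-i+1)g,\qquad b_i=a_i+g,\qquad
\beta_\la=\prod_{i=1}^{n-1}
\frac{((n-i+1)g)_{\la_i-\la_n}}{((n-i)g)_{\la_i-\la_n}}.
\]

\begin{theo}\label{hyper}
For $|z|<1$,
\begin{equation}
q_\la(z)=\beta_\la^{-1}\,z^{\la_n}(1-z)^{1-ng}\;
{}_nF_{n-1}\left(\begin{matrix}a_1,\dots,a_n\\ b_1,\dots,b_{n-1}\end{matrix}
\,;z\right),
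\label{nF}
\end{equation}
where for rational $g$ the coefficients of the series are understood as limits
in $g$. With $\theta=z\,d/dz$, the eigenvalue satisfies Baxter's differential
equation
\begin{equation}
\bigl[d_\la(-\theta)-z\,d_\la(g-1-\theta)\bigr]\,(1-z)^{ng-1}q_\la(z)=0.
\label{ode}
\end{equation}
\end{theo}

\begin{proof}
As $q_\la$ is continuous in $g$, we may assume that $g$ is irrational. For
every polynomial $r$,
\[
(1-z)^{ng-1}r(z)=\sum_{m\ge0}\frac{(1-ng)_m}{m!}\,[Lr](-m)\,z^m.
\]
Indeed, for $r=(1-z)^k$ this is the binomial series, by \eqref{L} and the
identity $(1-ng-k)_m=(1-ng)_m\,(ng)_k/(ng-m)_k$. Hence the Taylor coefficients
of $(1-z)^{ng-1}q_\la(z)$ are
\[
\gamma_m=\frac{(1-ng)_m}{m!}\,R_\la(-m).
\]
At $u=-m$ the recurrence \eqref{rec} becomes
\begin{equation}
d_\la(-m)\,\gamma_m=d_\la(g-m)\,\gamma_{m-1},\qquad m\ge0,\quad\gamma_{-1}=0,
\label{gam}
\end{equation}
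which is \eqref{ode}.

Next, split off the first $\la_n$ factors of each Pochhammer symbol in
\eqref{defR}. They telescope, leaving
\[
R_\la(u)=\frac{(u)_{\la_n}}{(u+ng)_{\la_n}}
\prod_{i=1}^{n-1}
\frac{(u+\la_n+(n-i)g)_{\la_i-\la_n}}{(u+\la_n+(n-i+1)g)_{\la_i-\la_n}}.
\]
So $\gamma_m=0$ for $m<\la_n$. At $u=-\la_n$ the first fraction equals
$\la_n!/(1-ng)_{\la_n}$, whence $\gamma_{\la_n}=\beta_\la^{-1}$. Finally,
\eqref{gam} gives
\[
\gamma_{\la_n+k+1}=\gamma_{\la_n+k}\prod_{i=1}^n\frac{k+a_i}{k+b_i},
\qquad k\ge0.
\]
Since $b_n=1$, this is \eqref{nF}.
\end{proof}

\begin{remark}\label{OOrem}
Let $\la_n=0$. Then $q_\la(0)=\beta_\la^{-1}$, and at $\zeta=0$ the right hand
side of \eqref{pencil} is divisible by $t$. So \eqref{average} and
\eqref{maineq} give
\[
P_\la(\by)=\beta_\la\int P_\la(x_1,\dots,x_{n-1},0)\,d\mu(\bt),
\]
where $x_1,\dots,x_{n-1}$ are the zeroes of
$\sum_j\tau_j\prod_{k\ne j}(t-y_k)$. This is the formula of \cite{OO} in
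Dirichlet variables, obtained here as a consequence, as in
\cite[Section 7]{KMS}.
\end{remark}

\section{Factorisation of Jack polynomials}\label{fact}
\noindent
For completeness we deduce the separation of variables
\cite[Theorems 6.1, 6.2]{KMS}. The divisibility argument below is taken from
that paper.

For $0\le k\le n$ let $\rho_k:\Lambda_n\to\Lambda_k$ be the substitution
$x_{k+1}=\dots=x_n=1$, with $\Lambda_0=\C$. All operators are extended
linearly over polynomials in $z_1,\dots,z_n$. Put
\[
\Scal_n=\rho_0\,Q_{z_1}\cdots Q_{z_n},\qquad c_\la=P_\la(1,\dots,1).
\]
The value of $c_\la$, which the proof does not need, is
$\prod_{i<j}((j-i+1)g)_{\la_i-\la_j}/((j-i)g)_{\la_i-\la_j}$; see
\cite{St,Ma}.

\begin{theo}
We have
\begin{equation}
\Scal_nP_\la=c_\la\prod_{k=1}^nq_\la(z_k),\qquad
P_\la(z,1,\dots,1)=c_\la\,q_\la(z).
\label{sep}
\end{equation}
Moreover, there are unique linear operators
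$\Acal_k:\Lambda_k\to\Lambda_{k-1}[z_k]$, $k=1,\dots,n$, such that
$\rho_{k-1}Q_{z_k}=\Acal_k\rho_k$. They satisfy
\begin{equation}
\Scal_n=\Acal_1\cdots\Acal_n,\qquad
\Acal_k(\rho_kP_\la)=q_\la(z_k)\,\rho_{k-1}P_\la.
\label{chain}
\end{equation}
\end{theo}

\begin{proof}
The first formula in \eqref{sep} is Theorem \ref{main} applied $n$ times. For
$\by=(1,\dots,1)$ and $\zeta=z$ the polynomial \eqref{pencil} is
$(t-z)(t-1)^{n-1}$. Hence $\rho_0Q_zp=p(z,1,\dots,1)$ by \eqref{average},
which gives the second formula.

If $y_k=\dots=y_n=1$, every summand in \eqref{pencil} is divisible by
$(t-1)^{n-k}$. At least $n-k$ of the $x_i$ in \eqref{average} then equal $1$,
so $\rho_kp=0$ implies $\rho_{k-1}Q_{z_k}p=0$. The homomorphism $\rho_k$ is
surjective, since it sends each power sum in $n$ variables to the power sum in
$k$ variables plus a constant. Therefore $\Acal_k$ exists and is unique. Using
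$\rho_{k-1}Q_{z_k}=\Acal_k\rho_k$ for $k=1,\dots,n$ in turn, with
$\rho_n=\mathrm{id}$, gives the first formula in \eqref{chain}. Applying the
same relation to $P_\la$ gives the second.
\end{proof}

\section{Concluding remarks}\label{discuss}
\noindent
Of the original proof of Theorem \ref{main} we have kept only the change of
variables that makes $Q_z$ an operator on polynomials. Proposition \ref{TQ}
takes the place of the trigonometric beta integral, the second realisation of
$Q_z$, its adjoint, its triangularity and the orthogonality of Jack
polynomials. The same proposition replaces the series transformations that
were needed for Theorem \ref{hyper}.

Proofs by kernel identities show that the integral is again an eigenfunction
of the Hamiltonians in $\by$, invoke uniqueness of such eigenfunctions, and
compute the constant separately. Here $\by$ stays fixed, so no integral is
differentiated with respect to its singular endpoints. The only boundary terms
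carry the factor $|w|^g$, which is why small $g$ needs no special treatment.
The uniqueness of eigenfunctions is replaced by the fact that a periodic
rational function is constant.

\end{document}
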